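\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fopt}{\mathrm{F}_{\mathrm{opt}}}
\newcommand{\Xopt}{X_{\mathrm{opt}}}
\newcommand{\Xg}{X_{\tilde\gamma}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{\bf Randomized Feature Selection for $k$-means Clustering\\ without Matrix Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the theorem of Boutsidis, Zouzias, Mahoney and Drineas that $O(k\log(k)/\varepsilon^2)$ features, sampled by approximate leverage scores, suffice for a $(3+\varepsilon)$-approximate $k$-means clustering. Its proof, like the later and shorter analyses of related algorithms, uses a matrix concentration inequality to show that sampling preserves an entire $k$-dimensional subspace. We show that this step is unnecessary. It is enough that sampling does not shrink the $\binom k2$ distances between the projected optimal centroids by much; the remaining errors are controlled by a variance. The resulting proof consists of one expansion of a quadratic form, a scalar Chernoff bound and Markov's inequality. It is self-contained, and it covers the original algorithm with its approximation ratio, success probability and running time. The same expansion gives the two companion guarantees for feature extraction.
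\end{abstract}

\section{Introduction}

The $k$-means problem asks for a partition of $m$ points in $\R^n$ into $k$ clusters that minimizes the sum of squared distances from the points to their cluster centroids. When $n$ is large, one would like to cluster a low-dimensional version of the points instead. \emph{Feature selection} keeps a few rescaled coordinates, and \emph{feature extraction} keeps a few linear combinations of coordinates. In both cases the partition is computed from the reduced points and judged by its cost on the original ones.

The main theorem of Boutsidis, Zouzias, Mahoney and Drineas~\cite[Theorem~11]{BZMD} concerns feature selection. Their algorithm computes an approximation $Z\in\R^{n\times k}$ to the top $k$ right singular vectors of the data, and samples $O(k\log(k)/\varepsilon^2)$ coordinates according to the squared row norms of $Z$. With constant probability, a $\gamma$-approximate clustering of the sample is a $(1+(2+\varepsilon)\gamma)$-approximate clustering of the data. The difficulty is that this clustering depends on the sample, so some estimate must hold for all partitions at once. We obtain that estimate from $\binom k2$ scalar inequalities and one variance.

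\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference} & \textbf{Lengths to be preserved} & \textbf{Tool for sampling} & \textbf{Tool for random signs}\\
\hline
\cite{BZMD}, \cite[Section 2]{MM20} & a $k$-dimensional subspace & matrix concentration & tail bound and a net\\
\hline
This paper & $\binom k2$ vectors, from below & scalar lower tail & scalar lower tail\\
\hline
\end{tabular}
\caption{\footnotesize How the analyses handle all partitions at once. Each also uses moment estimates for Frobenius norms and matrix products.}
\end{table}

\subsection{Prior Work}

Drineas et al.~\cite{DFKVV} analyzed $k$-means by splitting the data matrix into a rank-$k$ head and a tail. Leverage-score feature selection was proposed in~\cite{BMD09}, then corrected and accelerated in~\cite{BZMD}; see~\cite{Cha20} for an exposition. That proof bounds all singular values of the sampled matrix $Z$ by the matrix concentration theorem of Rudelson and Vershynin~\cite{RV07}. It then compares the pseudo-inverse of this matrix with its transpose, and uses the pseudo-inverse to reconstruct the head from the sample.

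Cohen et al.~\cite{CEMMP} instead expand the cost into head, tail and cross terms. They reach the ratio $1+\varepsilon$ with a different sampling distribution, which also involves the column norms of the tail. Their argument was streamlined in~\cite{CYD19} and by Musco and Musco~\cite{MM20}, whose account is the simplest we know. There too the head is handled by a subspace embedding, which for sampling comes from matrix concentration. The one-sided subspace injections of~\cite{CEMT25} ask for less, but still for a bound on every vector of a subspace.

The idea of preserving only the distances between optimal centroids is also due to Cohen et al.~\cite[Section~9]{CEMMP}. It gave them the ratio $9+\varepsilon$ for random projections to $O(\log(k)/\varepsilon^2)$ dimensions. Considerably longer arguments~\cite{BBCGS,MMR} reach $1+\varepsilon$ in low dimension. These three results concern maps that preserve the length of any fixed vector with high probability, a property that leverage-score sampling lacks.

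\subsection{Summary of our Contributions}

We prove the feature selection theorem of~\cite{BZMD} in full (Theorem~\ref{thm:main}). The new step is Lemma~\ref{lem:main}, which applies the centroid idea \emph{inside the head}. The head is a matrix with at most $k$ distinct rows, plus a remainder no larger than the optimal cost. The first part needs only pairwise distances. The remainder is absorbed by the variance estimate that earlier proofs already use for the cross term. Thus one extra term in the expansion replaces the subspace embedding, and no singular value or pseudo-inverse of the sampled matrix appears.

The other ingredients are standard, and we prove them here, including the guarantee of the approximate SVD subroutine. Theorems~\ref{thm:rp} and~\ref{thm:svd} recover the two feature extraction guarantees of~\cite{BZMD} from the same lemma. They are not needed for Theorem~\ref{thm:main}, and neither is Section~\ref{sec:signs}.

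\section{Linear Algebraic Formulation and our Approach}

\subsection{Linear Algebraic Formulation of $k$-means}

The points are the rows of $A\in\R^{m\times n}$, and $2\le k\le\min\{m,n\}$. We write $U_{(i)}$ for the $i$-th row of a matrix $U$, and $\langle U,V\rangle=\tr(U\T V)$. The only norm used is the Frobenius (Euclidean) norm $\norm U=\langle U,U\rangle^{1/2}$.

A partition $S_1,\dots,S_k$ of $\{1,\dots,m\}$ into non-empty sets has the \emph{indicator matrix} $X\in\R^{m\times k}$ with $X_{ij}=|S_j|^{-1/2}$ for $i\in S_j$ and $X_{ij}=0$ otherwise. The orthogonal projection $XX\T$ replaces each row by the centroid of its cluster. The cost of the partition on the rows of any matrix $U$ with $m$ rows is
\begin{equation}\label{eq:pairs}
\F(U,X)=\norm{U-XX\T U}^2=\sum_{j=1}^k\frac1{2|S_j|}\sum_{a,b\in S_j}\norm{U_{(a)}-U_{(b)}}^2 .
\end{equation}
The last equality expresses a variance as half the mean squared difference of two independent copies. Fix a minimizer $\Xopt$ of $\F(A,\cdot)$ and put $\Fopt=\F(A,\Xopt)$.

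\begin{definition}
Let $\gamma\ge1$. A \emph{$\gamma$-approximation algorithm with failure probability $\delta_\gamma$}, given $C$ and $k$, returns an indicator matrix $\Xg$ that satisfies $\F(C,\Xg)\le\gamma\min_X\F(C,X)$ with probability at least $1-\delta_\gamma$.
\end{definition}

\subsection{Our Approach}

Given $Z\in\R^{n\times k}$ with orthonormal columns, define
\[
Y=AZZ\T,\qquad E=A-Y,\qquad B=\Xopt\Xopt\T Y,\qquad G=Y-B .
\]
Here $Y$ is the head and $E$ is the tail. The matrix $B$ has at most $k$ distinct rows, the projected optimal centroids. The rows of $Y$ and $B$ lie in the column span of $Z$. The remainder $G=(A-\Xopt\Xopt\T A)ZZ\T$ satisfies
\begin{equation}\label{eq:G}
\norm G^2\le\Fopt .
\end{equation}
The reduced data will be $C=AW$ for some $W\in\R^{n\times r}$. We measure the error of $W$ by
\[
\Delta=I_n-WW\T,\qquad D=\norm{G\Delta Z}^2+\norm{E\Delta Z}^2 .
\]

\begin{lemma}\label{lem:main}
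Let $\eta>0$ and suppose that
\begin{equation}\label{eq:centroids}
\norm{(b-b')W}^2\ge(1-\eta)\norm{b-b'}^2\qquad\text{for all rows $b,b'$ of $B$.}
\end{equation}
Then every indicator matrix $X$ satisfies
\[
(1-5\eta)\,\F(A,X)\le\F(AW,X)+\norm E^2+4D/\eta .
\]
\end{lemma}

\begin{proof}
Let $M=I_m-XX\T$ and $\theta=\norm{MA}$, so that $\theta^2=\F(A,X)\ge\Fopt$. Projections do not increase the norm, so $\norm{MY}\le\theta$, and by~\eqref{eq:G}, $\norm{MB}\le\norm{MY}+\norm G\le2\theta$.

The symmetric bilinear form $[U,V]=\langle MU\Delta,MV\rangle$ measures the cost lost in the reduction: $[U,U]=\F(U,X)-\F(UW,X)$. Since $A=Y+E$ and $[Y,Y]-[B,B]=[Y-B,Y+B]$,
\begin{equation}\label{eq:expand}
\F(A,X)-\F(AW,X)=[E,E]+[B,B]+[G,Y+B]+2[E,Y].
\end{equation}
The first term is at most $\F(E,X)\le\norm E^2$. For the second, \eqref{eq:pairs} and~\eqref{eq:centroids} give $\F(BW,X)\ge(1-\eta)\F(B,X)$, hence
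\[
[B,B]\le\eta\norm{MB}^2\le4\eta\theta^2 .
\]
Finally, if $V=VZZ\T$, then $[U,V]=\langle MU\Delta Z,MVZ\rangle\le\norm{U\Delta Z}\,\norm{MV}$. This applies to $V=Y+B$ and to $V=Y$, so
\[
[G,Y+B]+2[E,Y]\le\theta\bigl(3\norm{G\Delta Z}+2\norm{E\Delta Z}\bigr)\le\theta\sqrt{13D}\le\eta\theta^2+4D/\eta .
\]
Substituting the three bounds into~\eqref{eq:expand} proves the lemma.
\end{proof}

Neither condition~\eqref{eq:centroids} nor $D$ involves $X$. It remains to estimate the effect of a random $W$ on fixed vectors and fixed matrices.

\section{Preliminaries}

\paragraph{Singular Value Decomposition.}
Let $V_k\in\R^{n\times k}$ hold top $k$ right singular vectors of $A$, completed to an orthonormal set if the rank is smaller than $k$. Then $A_k=AV_kV_k\T$ is a closest matrix to $A$ of rank at most $k$. Comparing it with $\Xopt\Xopt\T A$ gives $\norm{A-A_k}^2\le\Fopt$.

\paragraph{Approximate Singular Value Decomposition.}
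The subroutine $\mathrm{FastFrobeniusSVD}(A,k,\varepsilon)$ draws a standard Gaussian matrix $R\in\R^{n\times s}$ with $s=k+\lceil k/\varepsilon+1\rceil$, and computes an orthonormal basis $Q$ of the column span of $AR$. It returns top $k$ right singular vectors $Z$ of $Q\T A$. Its guarantee is due to~\cite{HMT,BDM}; the Appendix gives their proof.

\begin{lemma}\label{lem:svd}
For $0<\varepsilon<1$, this subroutine takes $O(mnk/\varepsilon)$ time, and $\Ex\norm{A-AZZ\T}^2\le(1+\varepsilon)\norm{A-A_k}^2$.
\end{lemma}

\paragraph{Averages.}
We use two classical facts about the average of $r$ independent copies of a random variable, which we denote by a bar. First, variances add, so for a random matrix $K$,
\begin{equation}\label{eq:var}
\Ex\norm{\bar K-\Ex K}^2\le\Ex\norm K^2/r .
\end{equation}
Second, if a scalar $\xi\ge0$ has $\Ex\xi=1$ and $\Ex\xi^2\le L$, then for $\eta>0$,
\begin{equation}\label{eq:tail}
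\Prob(\bar\xi<1-\eta)\le e^{-r\eta^2/(2L)} .
\end{equation}
Indeed, $e^{-x}\le1-x+x^2/2$ for $x\ge0$, so $\Ex e^{-t\xi}\le e^{-t+t^2L/2}$ for $t>0$. Markov's inequality for $e^{-tr\bar\xi}$ bounds the probability by $e^{r(-t\eta+t^2L/2)}$, and we take $t=\eta/L$.

\subsection{Randomized Sampling}

\begin{definition}
Given $Z\in\R^{n\times k}$ with orthonormal columns, let $p_i=\norm{Z_{(i)}}^2/k$. Let $w\in\R^n$ equal $e_i/\sqrt{p_i}$ with probability $p_i$, where $e_i$ is the $i$-th standard basis vector. $\mathrm{RandomizedSampling}(Z,r)$ returns the matrix $W\in\R^{n\times r}$ whose columns are independent copies of $w/\sqrt r$.
\end{definition}

This $W$ is the product $\Omega S$ of the sampling and rescaling matrices in~\cite{BZMD}. Statement~(b) below is the matrix multiplication estimate of~\cite{DKM}.

\begin{lemma}\label{lem:sample}
Fix $Z$, a matrix $U$ with $n$ columns, a unit vector $v$ in the column span of $Z$, and $\eta>0$. Then $W=\mathrm{RandomizedSampling}(Z,r)$ satisfies
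\[
\text{\rm(a)}\ \ \Ex\norm{UW}^2\le\norm U^2,\qquad
\text{\rm(b)}\ \ \Ex\norm{U\Delta Z}^2\le\frac kr\norm U^2,\qquad
\text{\rm(c)}\ \ \Prob\bigl(\norm{v\T W}^2<1-\eta\bigr)\le e^{-r\eta^2/(2k)} .
\]
\end{lemma}

\begin{proof}
The matrix $J=\Ex ww\T$ is the projection onto the coordinates with $p_i>0$, so $JZ=Z$. Also, $\norm{w\T Z}^2=k$ always. For (a), $\Ex\norm{UW}^2=\Ex\norm{Uw}^2=\norm{UJ}^2\le\norm U^2$. For (b), apply~\eqref{eq:var} to $K=Uww\T Z$, which has mean $UZ$ and $\norm K^2=k\norm{Uw}^2$. For (c), apply~\eqref{eq:tail} to $\xi=(v\T w)^2$. It has mean $v\T Jv=1$ and is at most $\norm{w\T Z}^2=k$, so $\Ex\xi^2\le k$.
\end{proof}

\subsection{Random Projections}\label{sec:signs}

\begin{lemma}\label{lem:signs}
Fix $Z,U,v,\eta$ as in Lemma~\ref{lem:sample}, and let $W\in\R^{n\times r}$ have independent entries uniform on $\{\pm1/\sqrt r\}$. Then {\rm(a)} $\norm{UW}^2$ has mean $\norm U^2$ and variance at most $2\norm U^4/r$, and
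\[
\text{\rm(b)}\ \ \Ex\norm{U\Delta Z}^2\le\frac{3k}r\norm U^2,\qquad
\text{\rm(c)}\ \ \Prob\bigl(\norm{v\T W}^2<1-\eta\bigr)\le e^{-r\eta^2/6} .
\]
\end{lemma}

\begin{proof}
For $w$ uniform on $\{\pm1\}^n$ we have $\Ex ww\T=I_n$ and $\Ex(x\T w)^4=3\norm x^4-2\sum_ix_i^4\le3\norm x^4$. The Cauchy--Schwarz inequality, summed over pairs of rows, gives $\Ex\bigl(\norm{Uw}^2\norm{Vw}^2\bigr)\le3\norm U^2\norm V^2$ for any $V$ with $n$ columns. Taking $V=U$ proves (a). Taking $V=Z\T$ and $K=Uww\T Z$ in~\eqref{eq:var} proves (b). Statement (c) is~\eqref{eq:tail} with $\xi=(v\T w)^2$ and $L=3$.
\end{proof}

\section{Feature Selection with Randomized Sampling}

The following is Algorithm~1 of~\cite{BZMD}. That paper takes $c_1=16\cdot10^6$; any constant $c_1\ge1200$ will do here.

\begin{framed}
\noindent\textbf{Algorithm 1.} \textbf{Input:} $A\in\R^{m\times n}$, the number of clusters $k$, and $0<\varepsilon<1/3$.
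\begin{enumerate}
\item Compute $Z=\mathrm{FastFrobeniusSVD}(A,k,\varepsilon)$.
\item Set $r=\lceil c_1\cdot4k\ln(200k)/\varepsilon^2\rceil$.
\item Draw $W=\mathrm{RandomizedSampling}(Z,r)$.
\item Output $C=AW$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:main}
Algorithm~1 selects $r=O(k\log(k)/\varepsilon^2)$ rescaled features in $O(mnk/\varepsilon+k\log(k)/\varepsilon^2)$ time. Let $\Xg$ be the output on $C,k$ of any $\gamma$-approximation algorithm with failure probability $\delta_\gamma$. With probability at least $0.2-\delta_\gamma$,
\[
\norm{A-\Xg\Xg\T A}^2\le\bigl(1+(2+\varepsilon)\gamma\bigr)\norm{A-\Xopt\Xopt\T A}^2 .
\]
\end{theorem}

In particular, an optimal clustering of the selected features is, with constant probability, a $(3+\varepsilon)$-approximate clustering of the data.

\begin{proof}
Put $\alpha=1+(2+\varepsilon)\gamma$ and $\eta=1/100$, and note that $r\ge4k\ln(200k)/\eta^2$. We will bound the right-hand side of Lemma~\ref{lem:main} by the non-negative random variable
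\[
\Phi=\gamma\,\F(AW,\Xopt)+\norm E^2+400D .
\]

Condition on $Z$, which fixes $B$, $G$ and $E$. Apply Lemma~\ref{lem:sample}(c) to the normalized non-zero differences of rows of $B$. By the union bound, \eqref{eq:centroids} fails with probability at most $\binom k2(200k)^{-2}<0.01$. Next, apply Lemma~\ref{lem:sample}(a) to $A-\Xopt\Xopt\T A$, and Lemma~\ref{lem:sample}(b) to $G$ and $E$. With~\eqref{eq:G}, this gives
\[
\Ex(\Phi\mid Z)\le\gamma\Fopt+\norm E^2+\frac{400k}r\bigl(\Fopt+\norm E^2\bigr).
\]
Here $400k/r<0.002$, and $\Ex\norm E^2\le(1+\varepsilon)\Fopt$ by Lemma~\ref{lem:svd}. Therefore
\[
\Ex\Phi\le(\gamma+1.01+\varepsilon)\Fopt\le0.71\,\alpha\Fopt .
\]
The last step holds because $0.71\alpha-(\gamma+1.01+\varepsilon)$ increases with $\gamma$ and equals $0.12-0.29\varepsilon>0$ at $\gamma=1$. By Markov's inequality, $\Phi>0.95\,\alpha\Fopt$ has probability at most $0.71/0.95<0.75$. (If $\Fopt=0$, then $\Phi=0$ almost surely.)

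Outside these two failure events and that of the clustering algorithm, we have $\F(AW,\Xg)\le\gamma\F(AW,\Xopt)$, and Lemma~\ref{lem:main} yields
\[
0.95\,\F(A,\Xg)\le\Phi\le0.95\,\alpha\Fopt .
\]
This happens with probability at least $0.24-\delta_\gamma$.

Step~1 takes $O(mnk/\varepsilon)$ time, and the probabilities $p_i$ take $O(nk)$. The alias method~\cite{Vos91} then draws the $r$ indices in $O(n+r)$ time. Writing out $C$ takes $O(mn)$ time if a feature drawn $t$ times is stored once, multiplied by $\sqrt t$; this changes no clustering cost.
\end{proof}

\paragraph{Discussion.}
Lemma~\ref{lem:main} is not a subspace embedding in disguise, since it applies even when $Z\T W$ has rank less than $k$. For example, let $k$ be large and suppose that the projected centroids are the columns of $Z$. Take $u=Z\sigma/\sqrt k$ with $\sigma\in\{\pm1\}^k$, and $W=I_n-uu\T$, which annihilates $u$. Condition~\eqref{eq:centroids} holds for every $\eta\ge2/k$. Also $D=\norm{Gu}^2$, whose average over $\sigma$ is $\norm G^2/k\le\Fopt/k$. For a suitable $\sigma$ and $\eta=k^{-1/2}$, the lemma therefore applies with $5\eta=5/\sqrt k$ and $4D/\eta\le4\Fopt/\sqrt k$.

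\section{Feature Extraction with Random Projections}

Algorithm~2 of~\cite{BZMD} outputs $C=AW$, where $W$ is the sign matrix of Lemma~\ref{lem:signs} with $r=\lceil c_2k/\varepsilon^2\rceil$ and $c_2=3330\cdot15^2$. We leave the algorithm, and hence its running time, unchanged, and reprove its guarantee~\cite[Theorem~12]{BZMD}. Better ratios are known for this algorithm~\cite{CEMMP,MMR}; the proof below needs no net and no Johnson--Lindenstrauss lemma.

\begin{theorem}\label{thm:rp}
Let $0<\varepsilon<1/3$, and let $\Xg$ be the output on this $C$ of any $\gamma$-approximation algorithm with failure probability $\delta_\gamma$. With probability at least $0.96-\delta_\gamma$, we have $\F(A,\Xg)\le(1+(1+\varepsilon)\gamma)\Fopt$.
\end{theorem}

\begin{proof}
Take $Z=V_k$ and $\eta=\varepsilon/15$, so that $\norm E^2\le\Fopt$ and $r\ge2400k/\eta^2$. By Lemma~\ref{lem:signs}(a) and Chebyshev's inequality, $\F(AW,\Xopt)\le(1+\eta)\Fopt$ fails with probability at most $2/(r\eta^2)<0.01$. By (b), $\Ex(4D/\eta)\le24k\Fopt/(r\eta)\le\eta\Fopt/100$, so $4D/\eta\le\eta\Fopt$ fails with probability at most $0.01$. By (c), condition~\eqref{eq:centroids} fails with probability at most $\binom k2e^{-400k}<0.01$. When all three hold and the clustering algorithm succeeds, Lemma~\ref{lem:main} gives
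\[
\F(A,\Xg)\le\frac{1+\eta}{1-5\eta}(1+\gamma)\Fopt\le\Bigl(1+\frac\varepsilon2\Bigr)(1+\gamma)\Fopt\le\bigl(1+(1+\varepsilon)\gamma\bigr)\Fopt .\qedhere
\]
\end{proof}

\section{Feature Extraction with Approximate SVD}

The last guarantee of~\cite{BZMD}, Theorem~13 there, is the case $W=Z$. Here Lemma~\ref{lem:main} reduces to the Pythagorean argument of~\cite{DFKVV,BZMD}, and we claim no simplification. We make explicit the rescaling of $\varepsilon$ with which their proof ends.

\begin{theorem}\label{thm:svd}
Let $0<\varepsilon<1$, $Z=\mathrm{FastFrobeniusSVD}(A,k,\varepsilon/100)$ and $C=AZ$. Let $\Xg$ be the output on $C$ of any $\gamma$-approximation algorithm with failure probability $\delta_\gamma$. With probability at least $0.99-\delta_\gamma$, we have $\F(A,\Xg)\le(1+(1+\varepsilon)\gamma)\Fopt$.
\end{theorem}

\begin{proof}
For $W=Z$ we have $D=0$, and~\eqref{eq:centroids} holds for every $\eta>0$. Let $\eta\to0$ in Lemma~\ref{lem:main}. When the clustering algorithm succeeds, $\F(A,\Xg)\le\gamma\F(AZ,\Xopt)+\norm E^2\le\gamma\Fopt+\norm E^2$. By Lemma~\ref{lem:svd} and Markov's inequality for $\norm E^2-\norm{A-A_k}^2\ge0$, we have $\norm E^2\le(1+\varepsilon)\Fopt$ with probability at least $0.99$.
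\end{proof}

\section{Conclusions}

Leverage-score feature selection for $k$-means can be analyzed with scalar probability alone, and the factor $\log k$ in the number of features arises from a union bound over pairs of centroids. The simplification comes from the pairwise formula~\eqref{eq:pairs}. It is therefore specific to $k$-means, and unlike the analyses in~\cite{CEMMP,MM20} it does not cover arbitrary rank-$k$ projections.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:svd}}

\begin{proof}
We follow~\cite{HMT,BDM}. Let $N=A-A_k$ and $H=QQ\T$. The matrix $\Gamma=V_k\T R$ is a $k\times s$ standard Gaussian matrix, so almost surely it has the right inverse $\Gamma^+=\Gamma\T(\Gamma\Gamma\T)^{-1}$. The matrix
\[
A'=AR\,\Gamma^+V_k\T=A_k+NR\,\Gamma^+V_k\T
\]
has rank at most $k$ and satisfies $HA'=A'$. Now $AZZ\T$ is the closest matrix to $A$ with rows in the span of $Z$, and $HAZZ\T$ is a closest matrix to $HA$ of rank at most $k$. By these two facts and Pythagoras' theorem,
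\begin{align*}
\norm{A-AZZ\T}^2&\le\norm{A-HAZZ\T}^2=\norm{A-HA}^2+\norm{HA-HAZZ\T}^2\\
&\le\norm{A-HA}^2+\norm{HA-A'}^2=\norm{A-A'}^2=\norm N^2+\norm{NR\,\Gamma^+}^2 .
\end{align*}
The last equality uses $NV_k=0$. For the same reason, the jointly Gaussian matrices $NR$ and $\Gamma$ are independent. Since $\Ex(NR)\T(NR)=\norm N^2I_s$, we get
\[
\Ex\norm{NR\,\Gamma^+}^2=\norm N^2\,\Ex\tr(\Gamma\Gamma\T)^{-1}.
\]
The $i$-th diagonal entry of $(\Gamma\Gamma\T)^{-1}$ is the reciprocal of the squared distance from the $i$-th row of $\Gamma$ to the span of the other rows. That squared distance is $\chi^2$ with $s-k+1$ degrees of freedom, so its reciprocal has mean $1/(s-k-1)\le\varepsilon/k$. Summing over the $k$ entries proves the error bound.

The matrix $Q$ has at most $\min\{m,n,s\}$ columns. Hence forming $AR$, $Q$, $Q\T A$ and the SVD of $Q\T A$ each takes $O(mns)=O(mnk/\varepsilon)$ time.
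\end{proof}

\end{document}
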